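\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,mathrsfs,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\ww}{\bm w}
\newcommand{\ff}{\bm f}
\newcommand{\FF}{\bm F}
\newcommand{\hh}{\bm h}
\newcommand{\kk}{\bm k}
\newcommand{\nn}{\bm n}
\newcommand{\xx}{\bm x}
\newcommand{\VV}{\bm V}
\newcommand{\eps}{\underline{\bm\varepsilon}}
\newcommand{\sig}{\underline{\bm\sigma}}
\newcommand{\ee}{\underline{\bm e}}
\newcommand{\AAA}{\underline{\bm A}}
\newcommand{\SSS}{\underline{\bm S}}
\newcommand{\GDir}{\Gamma_{\rm Dir}}
\newcommand{\LE}{\mathscr E}
\newcommand{\LD}{\mathscr D}
\newcommand{\LR}{\mathscr R}
\newcommand{\LB}{\mathscr B}
\newcommand{\LP}{\mathscr P}
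\newcommand{\Crob}{\mathscr C_{\rm rob}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of stability for elastodynamics]
{A short proof of frequency-explicit stability for time-harmonic
elastodynamics in nearly incompressible materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider time-harmonic elastic waves in a heterogeneous body with an
absorbing boundary. Chaumont-Frelet and Nicaise proved a stability estimate
for this problem whose constant is explicit, grows linearly with the
frequency, and does not involve the ratio $\lambda/\mu$ of the Lam\'e
parameters. We give a simpler proof. Being complex symmetric, the solution
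operator attains its norm at a load proportional to the conjugate of the
displacement. For that load, the source term in the Morawetz identity is an
exact derivative, so the gradient of the displacement never has to be
estimated. We obtain a bound that is affine in the frequency, and we recover
the original constant as well.

\vspace{.3cm}
\noindent{\sc Keywords:}
Elastodynamics, Helmholtz problems, Stability estimates,
Morawetz multipliers, Complex symmetric operators
\end{abstract}

\maketitle

\section{Introduction}

The error analysis of numerical methods for time-harmonic waves relies on
bounds for the solution operator whose dependence on the frequency is known.
For the scalar Helmholtz equation in star-shaped geometries, such bounds come
from testing the equation with a Morawetz multiplier \cite{CWM,Melenk,Morawetz}.

Here we are concerned with the elastic problem
\begin{equation}
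\label{eq_strong}
\left\{
\begin{array}{rcll}
-\omega^2\rho\uu-\nabla\cdot\sig(\uu)&=&\rho\ff&\text{ in }\Omega,\\
\uu&=&\bm 0&\text{ on }\GDir,\\
\sig(\uu)\nn-i\omega\AAA\uu&=&\bm 0&\text{ on }\Gamma,
\end{array}
\right.
\end{equation}
where $\GDir$ is the surface of an obstacle and $\Gamma$ is an absorbing
boundary. The difficulty specific to elasticity is that the multiplier
$(\hh\cdot\nabla)\uu$ contains the whole gradient of $\uu$, while the energy
only sees its symmetric part. This mismatch occurs in the source term
$(\rho\ff,(\hh\cdot\nabla)\uu)_\Omega$, and again on $\Gamma$.

Multipliers were applied to the boundary stabilization of elastic waves in
\cite{BHL,Lagnese}. For \eqref{eq_strong}, they give in \cite{CF} a constant
that is quadratic in $\omega$, and bounds based on the fundamental solution
can be found in \cite{BG}. The optimal, linear growth for \eqref{eq_strong},
with an explicit constant that does not involve $\lambda$, is the main result
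of Chaumont-Frelet and Nicaise \cite[Theorem~5.4]{CN}. Their proof, the only
one we know of, bounds the source term through a Korn inequality in $\Omega$
with explicit boundary remainders. These remainders are then balanced against
the other boundary terms by Young inequalities with optimized exponents.

Our key observation is that the source term need not be bounded at all. It is
enough to treat the worst load, and this load can be chosen of the form
$\ff=s\overline\uu$ with $s\geq0$. In that case,
\[
2\Re\,(\omega^2\uu+\ff)\cdot(\hh\cdot\nabla)\overline\uu
=\hh\cdot\nabla\left\{(\omega^2+s)|\Re\uu|^2+(\omega^2-s)|\Im\uu|^2\right\},
\]
so that the load is integrated by parts together with the inertial term.

The proof of \cite{CN} is simplified in three respects. First (i), the
quantitative Korn inequality in $\Omega$ and the ensuing optimization
disappear. Second (ii), as no boundary strain has to be saved for that
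inequality, the terms on $\Gamma$ are handled by completing squares pointwise.
Finally (iii), the sign of the contribution of $\GDir$ follows from the
convexity of the energy. The theory of edge and corner singularities is not
needed, and the obstacle may be merely Lipschitz.

The outcome is Theorem~\ref{thm_main}. For a star-shaped obstacle in a
homogeneous ball of radius $\ell$ in $\R^3$, with
$\AAA=\sqrt{\rho\mu}\,\underline{\bm I}$, it reads
\[
\omega^2\|\uu\|_{\rho,\Omega}\leq\Big(1+\frac54\kappa\Big)\|\ff\|_{\rho,\Omega},
\qquad \kappa=\omega\ell\sqrt{\rho/\mu},
\]
to be compared with the factor $3+5\kappa$ of \cite[Corollary~7.1]{CN}. Our
constant is not below that of \cite{CN} for every value of the parameters. We
therefore also derive their inequality, with its exact constant, in
Theorem~\ref{thm_CN}. This takes three more short lemmas, which serve only to
match the numerical coefficients.

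Several ingredients are borrowed. The description of the norm of a complex
symmetric operator by an antilinear eigenvalue problem goes back to Takagi
\cite{Takagi}, and was used for resolvent bounds in quantum mechanics by
Prodan, Garcia and Putinar \cite{PGP}. We are not aware of an earlier
combination with a multiplier identity. Splitting the strain on $\Gamma$ and
integrating by parts tangentially follows \cite{BHL} and
\cite[Proposition~4.3]{CN}, and the fact that real terms then drop out is noted
for the sphere in \cite[Lemma~4.5]{CN}. Deriving Rellich--Pohozaev relations
from domain variations is also a known idea, see e.g.\ \cite{Wagner}.

Section~\ref{sec_settings} fixes the notation and hypotheses, and
Section~\ref{sec_standard} contains the standard multiplier calculus. The
extremal load and the absorbing boundary are treated in Section~\ref{sec_new}.
We prove our stability estimate in Section~\ref{sec_stability}, recover the
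constant of \cite{CN} in Section~\ref{sec_constant}, and close with examples
in Section~\ref{sec_examples}.

\section{Settings}
\label{sec_settings}

\subsection{Domain and coefficients}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with
diameter $2\ell$ and outward unit normal $\nn$. Its boundary is the disjoint
union of two closed sets $\GDir$ and $\Gamma\neq\emptyset$, the latter being
of class $C^{2,1}$. The coefficients $\rho,\mu,\lambda$ are Lipschitz
continuous on $\overline\Omega$, with $\rho_{\min},\mu_{\min}>0$ and
$\lambda\geq0$. We fix $\omega>0$ (the estimates are void for $\omega=0$) and
set
\[
\kappa:=\omega\ell\sqrt{\rho_{\max}/\mu_{\min}}.
\]
In \cite{CN}, $\Gamma$ and $\kappa$ are called $\Gamma_{\rm Diss}$ and
$\kappa_{\rm S}$.

\subsection{Dissipative boundary}

On $\Gamma$, we write $v_n:=\vv\cdot\nn$ and $\vv_T:=\vv-v_n\nn$. The
tangential gradient is $\nabla_T$, and $\SSS:=\nabla_T\nn$ is the shape
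operator, which is real and symmetric. The impedance is given by
$\AAA\vv:=a_T\vv_T+a_Nv_n\nn$ with constants $a_T,a_N>0$. We let
\[
\alpha_T:=\frac{a_T}{\sqrt{\rho_{\max}\mu_{\min}}},
\qquad
\alpha_N:=\frac{a_N}{\sqrt{\rho_{\max}\mu_{\min}}},
\]
and call $\alpha_{\min}$ and $\alpha_{\max}$ the smaller and the larger of
these numbers. For either subscript,
\begin{equation}
\label{eq_units}
\frac{\omega\ell a}{\mu_{\min}}=\kappa\alpha,
\qquad
\frac{\omega\ell\rho_{\max}}{a}=\frac\kappa\alpha.
\end{equation}

\subsection{Model problem}

The products ``$\cdot$'' and ``$:$'' are bilinear. We denote by
$(\cdot,\cdot)_\Omega$ and $(\cdot,\cdot)_\Gamma$ the Hermitian $L^2$
products, by $\|{\cdot}\|_\Omega$ and $\|{\cdot}\|_\Gamma$ their norms, and we
set $\|\vv\|_{\rho,\Omega}^2:=(\rho\vv,\vv)_\Omega$. The gradient is
$(\nabla\vv)_{jk}:=\partial_jv_k$, its symmetric part is $\eps(\vv)$, and
$\sig(\vv):=2\mu\eps(\vv)+\lambda(\nabla\cdot\vv)\underline{\bm I}$.

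Let $\VV$ be the space of fields in $H^1(\Omega;\mathbb C^d)$ that vanish on
$\GDir$. A solution with load $\ff\in\bm L^2(\Omega)$ is a field $\uu\in\VV$
such that
\begin{equation}
\label{eq_weak}
(\sig(\uu),\eps(\vv))_\Omega-\omega^2(\rho\uu,\vv)_\Omega
-i\omega(\AAA\uu,\vv)_\Gamma=(\rho\ff,\vv)_\Omega
\qquad\forall\vv\in\VV.
\end{equation}
The elastic energy and the dissipation are
\[
\LE(\vv):=\int_\Omega\left\{2\mu|\eps(\vv)|^2+\lambda|\nabla\cdot\vv|^2\right\},
\qquad
\LD(\vv):=\omega(\AAA\vv,\vv)_\Gamma.
\]

\subsection{Assumptions on the multiplier}

For $\hh\in C^1(\overline\Omega;\R^d)$, define
\[
\LR_{\hh}(\vv):=\int_\Omega\left\{
2\nabla\cdot(\mu\hh)|\eps(\vv)|^2+\nabla\cdot(\lambda\hh)|\nabla\cdot\vv|^2
-2\Re\sig(\vv):(\nabla\hh\nabla\overline\vv)\right\}.
\]
We assume throughout that there are such a field $\hh$ and numbers
$\eta,\varepsilon\geq0$, with $2\gamma:=2-\eta-\varepsilon>0$, for which
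\begin{equation}
\label{eq_volume}
\int_\Omega\nabla\cdot(\rho\hh)|\vv|^2\geq(d-\eta)\|\vv\|_{\rho,\Omega}^2,
\qquad
\LR_{\hh}(\vv)\leq(d-2+\varepsilon)\LE(\vv)
\qquad\forall\vv\in\VV,
\end{equation}
and
\begin{equation}
\label{eq_signs}
\hh\cdot\nn\leq0\ \text{ on }\GDir,
\qquad
\hh=g\nn\ \text{ with }g>0\ \text{ on }\Gamma.
\end{equation}
These are the hypotheses of \cite[Theorem~5.4]{CN}, except that we require
neither a lower bound on $\LR_{\hh}$ nor additional regularity of $\GDir$. We
set
\[
M:=\max\big(1,\ell^{-1}\|\hh\|_{L^\infty(\Omega)}\big),
\quad m:=\ell^{-1}\min_\Gamma g,
\quad L:=\|\nabla\hh\|_{L^\infty(\Omega)},
\quad G:=\|\nabla_Tg\|_{L^\infty(\Gamma)},
\]
so that $m\ell\leq g\leq M\ell$ and $\gamma\leq1\leq M$.

\section{Standard identities}
\label{sec_standard}

\subsection{Solvability, regularity and energy}

We use two textbook facts, both only qualitatively. By Korn's second
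inequality, $\LE+\|{\cdot}\|_\Omega^2$ is coercive on $\VV$
\cite[Chapter~10]{McLean}, so the Fredholm alternative applies to
\eqref{eq_weak}. Next, an $H^1$ solution of a coercive second-order system with
Lipschitz coefficients and $L^2$ right-hand side is $H^2$ near a $C^{1,1}$
part of the boundary on which its conormal derivative is $H^{1/2}$
\cite[Theorem~4.18]{McLean}. Solutions of \eqref{eq_weak} are therefore $H^2$
near $\Gamma$.

The choice $\vv=\uu$ in \eqref{eq_weak} gives
\begin{equation}
\label{eq_energy}
\LE(\uu)-i\LD(\uu)=\omega^2\|\uu\|_{\rho,\Omega}^2+(\rho\ff,\uu)_\Omega.
\end{equation}

\subsection{Multiplier inequality}

\begin{lemma}[Rellich inequality]
\label{lem_rellich}
If $\uu$ solves \eqref{eq_weak} and $\FF:=\rho(\omega^2\uu+\ff)$, then
\begin{equation}
\label{eq_rellich}
-2\Re(\FF,(\hh\cdot\nabla)\uu)_\Omega\leq\LR_{\hh}(\uu)+\LB(\uu),
\end{equation}
where
\[
\LB(\uu):=\int_\Gamma g\left\{
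2\Re\sig(\uu)\nn\cdot\partial_n\overline\uu-\sig(\uu):\eps(\overline\uu)\right\}.
\]
\end{lemma}

\begin{proof}
Take a smooth cutoff $0\leq\varphi\leq1$ that equals $1$ near $\Gamma$ and is
supported away from $\GDir$, in a neighborhood of $\Gamma$ where $\uu$ is
$H^2$. We treat the two parts of $\hh=\varphi\hh+(1-\varphi)\hh$ separately
and add the results.

Let $\kk:=\varphi\hh$. Since $-\nabla\cdot\sig(\uu)=\FF$, the divergence
theorem for the field
$2\Re\sig(\uu)(\kk\cdot\nabla)\overline\uu-(\sig(\uu):\eps(\overline\uu))\kk$
gives
\[
-2\Re(\FF,(\kk\cdot\nabla)\uu)_\Omega-\LR_{\kk}(\uu)=\LB(\uu).
\]

Now let $\kk:=(1-\varphi)\hh$, with $\hh$ extended to a compactly supported
$C^1$ field on $\R^d$, and let $\Phi_t$ be the flow of $\kk$. For smooth
$\psi\geq0$, the transport theorem and \eqref{eq_signs} show that
\[
\frac{d}{dt}\int_{\Phi_t(\Omega)}\psi
=\int_{\partial\Omega}(\kk\cdot\nn)(\psi\circ\Phi_t)\det\nabla\Phi_t\leq0.
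\]
Thus $\Phi_t(\Omega)\subset\Omega$ up to a null set when $t>0$. Extending
$\uu$ by zero, we see that $\uu_t:=\uu\circ\Phi_t^{-1}$ belongs to $\VV$ and
equals $\uu$ near $\Gamma$. By the convexity of $\LE$ and \eqref{eq_weak},
\[
\LE(\uu_t)-\LE(\uu)\geq2\Re(\sig(\uu),\eps(\uu_t-\uu))_\Omega
=2\Re(\FF,\uu_t-\uu)_\Omega.
\]
Divide by $t$ and let $t\downarrow0$. On the right,
$(\uu_t-\uu)/t\to-(\kk\cdot\nabla)\uu$ in $\bm L^2(\Omega)$. On the left,
changing variables by $\Phi_t$ in $\LE(\uu_t)$ produces the gradient
$(\underline{\bm I}-t\nabla\kk+o(t))\nabla\uu$, the Jacobian
$1+t\nabla\cdot\kk+o(t)$, and the coefficients $\mu\circ\Phi_t$ and
$\lambda\circ\Phi_t$. By dominated convergence, the limit is $\LR_{\kk}(\uu)$.
Hence $-2\Re(\FF,(\kk\cdot\nabla)\uu)_\Omega\leq\LR_{\kk}(\uu)$.
\end{proof}

\section{Key estimates}
\label{sec_new}

\subsection{Extremal load}

If \eqref{eq_weak} is uniquely solvable, let $T:\ff\mapsto\uu$ be its solution
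operator on $\bm L^2(\Omega)$, normed by $\|{\cdot}\|_{\rho,\Omega}$. The
number we want to bound is
\[
N:=\omega^2\|T\|.
\]
Otherwise, we set $N:=+\infty$.

\begin{lemma}[Extremal load]
\label{lem_takagi}
Let $s:=\omega^2/N\geq0$. There is a field $\uu$ with
$\|\uu\|_{\rho,\Omega}=1$ that solves \eqref{eq_weak} with
$\ff=s\overline\uu$. Its real and imaginary parts $\vv$ and $\ww$ satisfy
\begin{equation}
\label{eq_extremal}
\LE(\uu)=(\omega^2+s)\|\vv\|_{\rho,\Omega}^2+(\omega^2-s)\|\ww\|_{\rho,\Omega}^2,
\qquad
\LD(\uu)=2s(\rho\vv,\ww)_\Omega.
\end{equation}
\end{lemma}

\begin{proof}
If $N=+\infty$, the Fredholm alternative provides a nonzero solution with
$\ff=\bm0$. Otherwise $T$ is compact. The left-hand side of \eqref{eq_weak} is
symmetric in the solution and the conjugate of the test function, so that
$\int_\Omega\rho\,T\ff\cdot\ff'=\int_\Omega\rho\,\ff\cdot T\ff'$. The
real-linear compact map $J\ff:=\overline{T\ff}$ is therefore self-adjoint for
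the real inner product $\Re(\rho\,\cdot,\cdot)_\Omega$, and one of $\pm\|T\|$
is an eigenvalue of $J$. Both are, because $J(i\ff)=-iJ\ff$. If
$J\ff=\|T\|\ff$, then $\uu:=T\ff$ satisfies $\ff=s\overline\uu$, and we
normalize by a real factor. Finally, \eqref{eq_extremal} is \eqref{eq_energy},
since $\overline\uu\cdot\overline\uu=|\vv|^2-|\ww|^2-2i\vv\cdot\ww$.
\end{proof}

\subsection{Robin boundary}

\begin{lemma}[Boundary estimate]
\label{lem_boundary}
Every solution of \eqref{eq_weak} satisfies
\[
\LB(\uu)\leq\left(G\sqrt{\frac{\alpha_T}{\alpha_N}}+M\alpha_\star\kappa\right)\LD(\uu),
\qquad
\alpha_\star:=\max\left\{\alpha_T,\frac{\alpha_N^2+(d-1)\alpha_T^2}{2\alpha_N}\right\}.
\]
\end{lemma}

\begin{proof}
On $\Gamma$, we split $\eps:=\eps(\uu)$ into $\varepsilon_{nn}:=\eps\nn\cdot\nn$,
the vector $(\eps\nn)_T$, and the tangential block $\ee$. As $\lambda\geq0$,
\begin{equation}
\label{eq_split}
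\sig(\uu):\overline{\eps}\geq
\mu_{\min}\left(2|\varepsilon_{nn}|^2+4|(\eps\nn)_T|^2+2|\ee|^2\right).
\end{equation}
The definition of $\eps$ and the product rule give
\[
\partial_n\uu=\varepsilon_{nn}\nn+2(\eps\nn)_T-\nabla_Tu_n+\SSS\uu_T,
\qquad
\tr\ee=\nabla_T\cdot\uu_T+u_n\tr\SSS.
\]
The only derivative not controlled by the strain is $\nabla_Tu_n$. We
integrate it by parts on the closed hypersurface $\Gamma$ and find
\begin{align*}
\int_\Gamma g\,\AAA\uu\cdot\partial_n\overline\uu
&=\int_\Gamma g\left\{a_Nu_n\overline{\varepsilon_{nn}}
+2a_T\uu_T\cdot\overline{(\eps\nn)_T}+a_T(\tr\ee)\overline{u_n}\right\}\\
&\quad+a_T\int_\Gamma(\uu_T\cdot\nabla_Tg)\overline{u_n}
+a_T\int_\Gamma g\left\{\SSS\uu_T\cdot\overline{\uu_T}-|u_n|^2\tr\SSS\right\}.
\end{align*}
Since $\sig(\uu)\nn=i\omega\AAA\uu$, the first term of $\LB(\uu)$ is the real
part of $2i\omega$ times this expression. The last integral is real, and does
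not contribute. We subtract \eqref{eq_split} and apply
$2bz-cz^2\leq b^2/c$ with $z=|\varepsilon_{nn}|$ and with $z=|(\eps\nn)_T|$.
Writing
\[
x:=\|\uu_T\|_\Gamma,\qquad y:=\|u_n\|_\Gamma,\qquad
Z:=2\Re\Big(i\omega a_T\int_\Gamma g(\tr\ee)\overline{u_n}\Big),
\]
we obtain
\begin{equation}
\label{eq_boundary}
\LB(\uu)\leq\frac{M\ell\omega^2}{\mu_{\min}}\Big(a_T^2x^2+\frac{a_N^2}2y^2\Big)
+2\omega a_TGxy+\Big\{Z-2\mu_{\min}\int_\Gamma g|\ee|^2\Big\}.
\end{equation}
Because $|\tr\ee|^2\leq(d-1)|\ee|^2$, completing one more square bounds the
braces by $(d-1)M\ell\omega^2a_T^2y^2/(2\mu_{\min})$. We conclude with
\eqref{eq_units} and
$\LD(\uu)=\omega(a_Tx^2+a_Ny^2)\geq2\omega\sqrt{a_Ta_N}\,xy$.
\end{proof}

\section{Stability estimate for simple Robin boundaries}
\label{sec_stability}

\begin{proposition}[Morawetz estimate for the extremal load]
\label{prop_main}
Let $K\geq0$ be such that $\LB(\uu)\leq K\LD(\uu)$ for all solutions of
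\eqref{eq_weak}. Then $N$ is finite, and
\[
N\leq1+\frac1{2\gamma}\left(\frac{M\kappa}{\alpha_{\min}}+K\right).
\]
\end{proposition}

\begin{proof}
We may assume that $N>1$. Take $\uu=\vv+i\ww$ and $s<\omega^2$ from
Lemma~\ref{lem_takagi}, and set
\[
Q:=(\omega^2+s)|\vv|^2+(\omega^2-s)|\ww|^2,
\qquad\text{so that}\qquad
\LE(\uu)=\int_\Omega\rho Q>0.
\]
Here $\FF=\rho(\omega^2+s)\vv+i\rho(\omega^2-s)\ww$, whence
$2\Re\FF\cdot(\hh\cdot\nabla)\overline\uu=\rho\hh\cdot\nabla Q$. After an
integration by parts, \eqref{eq_rellich} becomes
\[
\int_\Omega\nabla\cdot(\rho\hh)Q-\LR_{\hh}(\uu)\leq\int_\Gamma\rho gQ+\LB(\uu).
\]
We apply the first inequality of \eqref{eq_volume} to $\vv$ and $\ww$, and the
second one to $\uu$. This shows that the left-hand side is at least
$2\gamma\LE(\uu)$. On the right we use $Q\leq(1+1/N)\omega^2|\uu|^2$ and
\eqref{eq_units}, and we get
\begin{equation}
\label{eq_upper}
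2\gamma\LE(\uu)\leq\Big(1+\frac1N\Big)
\Big(\frac{M\kappa}{\alpha_{\min}}+K\Big)\LD(\uu).
\end{equation}
In particular $\LD(\uu)>0$, so that $s>0$ by \eqref{eq_extremal}, and $N$ is
finite. Moreover, \eqref{eq_extremal} gives
\[
\LE(\uu)\geq2\sqrt{\omega^4-s^2}\,\|\vv\|_{\rho,\Omega}\|\ww\|_{\rho,\Omega}
\geq\sqrt{N^2-1}\,\LD(\uu)\geq(N-1)\Big(1+\frac1N\Big)\LD(\uu).
\]
Comparing with \eqref{eq_upper} ends the proof.
\end{proof}

Inserting the constant $K$ of Lemma~\ref{lem_boundary} yields our main result.

\begin{theorem}[Stability estimate]
\label{thm_main}
Under the assumptions of Section~\ref{sec_settings}, problem \eqref{eq_weak}
has exactly one solution for each $\ff\in\bm L^2(\Omega)$, and
\begin{equation}
\label{eq_main}
\omega^2\|\uu\|_{\rho,\Omega}\leq
\left\{1+\frac G{2\gamma}\sqrt{\frac{\alpha_T}{\alpha_N}}
+\frac M{2\gamma}\left(\frac1{\alpha_{\min}}+\alpha_\star\right)\kappa\right\}
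\|\ff\|_{\rho,\Omega}.
\end{equation}
\end{theorem}

\section{Recovering the original constant}
\label{sec_constant}

The bound \eqref{eq_main} is explicit, linear in $\kappa$ and free of
$\lambda$. It can nevertheless exceed the bound of \cite{CN} when $\kappa$ is
small, when $\alpha_T$ is much larger than $\alpha_N$, or when $d=3$ and both
impedances are large. We give one lemma for each situation.

\begin{lemma}[Low frequencies]
\label{lem_low}
If $\kappa\leq1/4$, then $N\leq1.55\,\kappa/\alpha_{\min}+1.1\,\kappa$.
\end{lemma}

\begin{proof}
Choose the origin so that $|x_j|\leq\ell$ on $\Omega$ for each $j$.
Integrating $\sum_j\partial_j(x_j|u_j|^2)$ gives
$\|\uu\|_\Omega^2\leq\ell\|\uu\|_\Gamma^2+2\ell\|\uu\|_\Omega\|\eps(\uu)\|_\Omega$
on $\VV$. For the field of Lemma~\ref{lem_takagi}, we have $\LD(\uu)\leq s$,
$\LE(\uu)\leq\omega^2+s$ and $U:=\sqrt{\rho_{\max}}\|\uu\|_\Omega\geq1$.
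Multiplying by $\omega^2\rho_{\max}$, we find
\[
\omega^2U^2\leq\kappa s/\alpha_{\min}+\sqrt2\,\kappa\omega U\sqrt{\omega^2+s}.
\]
We divide by $sU$ and use $\sqrt{N(N+1)}\leq N+1/2$ to get
$(1-\sqrt2\kappa)N\leq\kappa/\alpha_{\min}+\kappa/\sqrt2$. The claim follows
since $(1-\sqrt2/4)^{-1}\leq1.55$.
\end{proof}

\begin{lemma}[Change of impedance]
\label{lem_change}
Let $r\geq1$, and let primes refer to the problem with $a_T':=a_T/r$ and
$a_N':=ra_N$. Then $N\leq rN'$.
\end{lemma}

\begin{proof}
Let $\|\ff\|_{\rho,\Omega}=1$, $\uu:=T\ff$ and $\uu':=T'\overline\uu$. We test
each problem with the conjugate of the other solution and subtract:
\[
\|\uu\|_{\rho,\Omega}^2
=\int_\Omega\rho\ff\cdot\uu'+i\omega\int_\Gamma(\AAA-\AAA')\uu\cdot\uu'
\leq\|\uu'\|_{\rho,\Omega}+(r^{1/2}-r^{-1/2})\sqrt{\LD(\uu)\LD'(\uu')}.
\]
We have $\|\uu'\|_{\rho,\Omega}\leq\|T'\|\|\uu\|_{\rho,\Omega}$, and
\eqref{eq_energy} gives $\LD(\uu)\leq\|\uu\|_{\rho,\Omega}$ and
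$\LD'(\uu')\leq\|T'\|\|\uu\|_{\rho,\Omega}^2$. Thus
$X:=\|\uu\|_{\rho,\Omega}/\|T'\|$ satisfies
$X^{1/2}-X^{-1/2}\leq r^{1/2}-r^{-1/2}$, that is, $X\leq r$.
\end{proof}

For a unit tangent vector $\bm\tau$, we have
$\partial_{\bm\tau}\hh=(\partial_{\bm\tau}g)\nn+g\SSS\bm\tau$. Hence
$G\leq L$, and the principal curvatures of $\Gamma$ have modulus at most
$k:=L/(m\ell)$.

\begin{lemma}[Refined boundary estimate]
\label{lem_refined}
If $\alpha_T\leq\alpha_N$, every solution of \eqref{eq_weak} satisfies
\[
\LB(\uu)\leq\Big(2L+\frac{9M^2}{8m}\alpha_N\kappa\Big)\LD(\uu).
\]
\end{lemma}

\begin{proof}
For $d=2$, this is contained in Lemma~\ref{lem_boundary}. For $d=3$, we return
to \eqref{eq_boundary} and keep the trace-free part $\ee^\circ$ in
$2|\ee|^2=|\tr\ee|^2+2|\ee^\circ|^2$. Yano's formula \cite{Yano} states that a
real tangent field $\bm X$ on a closed surface, with covariant derivative
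$D\bm X$, satisfies
\[
\int_\Gamma(\nabla_T\cdot\bm X)^2
=\int_\Gamma\left\{D\bm X:(D\bm X)^T+K_\Gamma|\bm X|^2\right\},
\]
where $K_\Gamma$ is the Gauss curvature. By approximation, it holds for $C^2$
surfaces and $H^1$ fields. We apply it to the real and imaginary parts of
$\uu_T$, and bound $D\bm X:(D\bm X)^T$ by the squared norm of the symmetric
part of $D\bm X$. The symmetric part of $D\uu_T$ is $\ee-u_n\SSS$, with trace
$\nabla_T\cdot\uu_T$. As $K_\Gamma\leq k^2$ and $|\SSS^\circ|\leq\sqrt2k$, we
obtain
\[
\|\nabla_T\cdot\uu_T\|_\Gamma
\leq\left(2\|\ee^\circ-u_n\SSS^\circ\|_\Gamma^2+2k^2x^2\right)^{1/2}
\leq\sqrt2\|\ee^\circ\|_\Gamma+k(2y+\sqrt2x).
\]
The value of $Z$ is unchanged if $\tr\ee$ is replaced by $\nabla_T\cdot\uu_T$.
With $\theta:=m/(4M)$, we thus have
$\theta Z\leq\frac12m\ell\omega a_Ty\|\nabla_T\cdot\uu_T\|_\Gamma$. Completing
squares gives
\begin{align*}
\theta Z-2\mu_{\min}\int_\Gamma g|\ee^\circ|^2
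&\leq\frac m{16}\,\frac{\ell\omega^2a_T^2y^2}{\mu_{\min}}
+\omega a_TL\Big(y^2+\frac{xy}{\sqrt2}\Big),\\
(1-\theta)Z-\mu_{\min}\int_\Gamma g|\tr\ee|^2
&\leq(1-\theta)^2M\,\frac{\ell\omega^2a_T^2y^2}{\mu_{\min}}.
\end{align*}
We insert the sum in \eqref{eq_boundary}. The claim follows from $G\leq L$,
$a_T\leq a_N$, $m\leq M$, \eqref{eq_units} and
\[
(1-\theta)^2M+\frac m{16}\leq M-\frac{3m}8\leq\frac{5M^2}{8m},
\qquad
y^2+\Big(2+\frac1{\sqrt2}\Big)xy\leq2(x^2+y^2).\qedhere
\]
\end{proof}

With $q:=\sqrt{\alpha_{\max}/\alpha_{\min}}$, the constants of \cite{CN} are
\[
\Crob:=(2+q)\sqrt{\alpha_{\max}},\qquad
\zeta:=\frac{2qL}M,\qquad
\chi:=\max\Big\{\frac{\beta_T}{\alpha_T},\frac{\beta_N}{\alpha_N}\Big\},
\]
where $\beta_T/\ell$ is the largest modulus of a principal curvature of
$\Gamma$, and $\beta_N/\ell:=\max_\Gamma|\tr\SSS|$.\footnote{The modulus is
not printed in the definition of $\beta_N$ in \cite{CN}, but
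\cite[(4.1)]{CN} requires it. Our proof does not need it when $\Gamma$
contains the outer boundary of $\Omega$, since the curvatures used in
\eqref{eq_chi} are then positive.}

\begin{theorem}[The estimate of Chaumont-Frelet and Nicaise]
\label{thm_CN}
Under the assumptions of Section~\ref{sec_settings}, the unique solution of
\eqref{eq_weak} satisfies
$\frac\gamma M\omega^2\|\uu\|_{\rho,\Omega}\leq\LP\|\ff\|_{\rho,\Omega}$, with
\begin{align*}
\LP:={}&\frac{d-2+\varepsilon}{2M}+\frac\zeta2+\sqrt\chi\,\kappa^{1/6}
+\frac M{4m}\kappa^{1/3}+\Big(\frac52+\frac M{4m}\Crob\Big)\kappa^{2/3}\\
&+\Big(1+\frac1{2\alpha_{\min}}+\frac M{16m}\Crob^2\Big)\kappa.
\end{align*}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem_change} with $r:=1$ if $\alpha_T\leq\alpha_N$, and
$r:=\min(q,3)$ otherwise. In both cases $\alpha_{\min}'=r\alpha_{\min}$. We
claim that Proposition~\ref{prop_main} applies to the primed problem with a
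constant $K'$ such that
\[
rK'\leq2qL+\frac{M^2}{8m}\Crob^2\kappa.
\]
If $\alpha_T\leq9\alpha_N$, then $\alpha_T'\leq\alpha_N'=\alpha_{\max}/r$, and
this follows from Lemma~\ref{lem_refined} because $9\alpha_{\max}\leq\Crob^2$.
Otherwise $r=3$, and it follows from Lemma~\ref{lem_boundary} because
$3\sqrt{\alpha_T'/\alpha_N'}=q$ and
$3\alpha_\star'\leq(1+q^2/9)\alpha_T\leq\Crob^2/8$. Consequently,
\[
\frac\gamma MN\leq r+\LP_0,
\qquad
\LP_0:=\frac\zeta2+\Big(\frac1{2\alpha_{\min}}+\frac M{16m}\Crob^2\Big)\kappa.
\]
On the other hand, since $\kappa^{1/3}/4+\kappa\geq\kappa^{2/3}$,
\[
\LP\geq\LP_0+\Sigma+\frac14\Crob\kappa^{2/3},
\qquad
\Sigma:=\sqrt\chi\,\kappa^{1/6}+\frac72\kappa^{2/3}.
\]
As $r\leq3$, we are done if $\Sigma\geq3$.

For the remaining cases, pick two points of $\Gamma$ at maximal distance. The
sphere centered at one and passing through the other encloses $\Gamma$, and its
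radius is at most $2\ell$. At the point of contact, the principal curvatures
have a common sign and modulus at least $1/(2\ell)$. Therefore
\begin{equation}
\label{eq_chi}
\chi\geq1/(2\alpha_{\min}).
\end{equation}

Assume that $\kappa\geq1/4$. By \eqref{eq_chi} and $r\leq\min(q,3)$, we have
$\sqrt\chi\,\Crob\geq q(2+q)/\sqrt2\geq r^2$. The arithmetic--geometric mean
inequality then settles this case:
\[
\Sigma+\frac14\Crob\kappa^{2/3}\geq r\kappa^{5/12}+\frac72\kappa^{2/3}
\geq0.56\,r+1.38\geq r.
\]

Assume finally that $\kappa<1/4$ and $\Sigma<3$. The same inequality, with the
first term of $\Sigma$ cut in two halves, gives
$\frac78\chi\kappa\leq(\Sigma/3)^3\leq\Sigma/3$. Hence
$\kappa/\alpha_{\min}\leq16\Sigma/21$ by \eqref{eq_chi}. We also have
$1.1\,\kappa\leq0.7\,\kappa^{2/3}\leq\Sigma/5$, and Lemma~\ref{lem_low} yields
\[
\frac\gamma MN\leq N
\leq\frac\kappa{2\alpha_{\min}}+1.05\cdot\frac{16}{21}\Sigma+\frac15\Sigma
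=\frac\kappa{2\alpha_{\min}}+\Sigma\leq\LP.\qedhere
\]
\end{proof}

\begin{remark}[Bound proportional to the frequency]
Lemma~\ref{lem_low} for $\kappa\leq1/4$ and Theorem~\ref{thm_main} for
$\kappa\geq1/4$ give $N\leq C_{\rm st}\kappa$ at all frequencies, with an
explicit $C_{\rm st}$. This is the form announced in the introduction of
\cite{CN}.
\end{remark}

\section{Examples}
\label{sec_examples}

Let $\Omega=B_\ell\setminus\mathcal O$ and $\Gamma=\partial B_\ell$, where the
compact Lipschitz obstacle $\mathcal O\subset B_\ell$ is empty or star-shaped
about the origin. Suppose that $\xx\cdot\nabla\rho\geq0$,
$\xx\cdot\nabla\mu\leq0$ and $\xx\cdot\nabla\lambda\leq0$. The field $\hh=\xx$
satisfies \eqref{eq_signs}, $\nabla\cdot(\rho\hh)\geq d\rho$ and
\[
\LR_{\hh}(\vv)=(d-2)\LE(\vv)
+\int_\Omega\left\{2(\xx\cdot\nabla\mu)|\eps(\vv)|^2
+(\xx\cdot\nabla\lambda)|\nabla\cdot\vv|^2\right\}\leq(d-2)\LE(\vv).
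\]
Theorem~\ref{thm_main} thus applies with $\gamma=M=1$ and $G=0$.

\begin{corollary}[Star-shaped obstacles]
If $\alpha_T=\alpha_N=1$, then
\[
\omega^2\|\uu\|_{\rho,\Omega}\leq\Big(1+\frac{d+2}4\kappa\Big)\|\ff\|_{\rho,\Omega}.
\]
If $\alpha_T=1$ and $\alpha_N\geq\sqrt2$, then
\[
\omega^2\|\uu\|_{\rho,\Omega}\leq\Big(1+\frac{1+\alpha_N}2\kappa\Big)\|\ff\|_{\rho,\Omega}.
\]
\end{corollary}

\begin{proof}
We have $\alpha_\star=d/2$ in the first case, and $\alpha_\star\leq\alpha_N$ in
the second.
\end{proof}

In a homogeneous medium, the second bound covers the impedance
$\alpha_N=\sqrt{2+\lambda/\mu}$ matched to pressure waves. The coefficient of
$\kappa$ then grows like $\sqrt{\lambda/\mu}$, against $\lambda/\mu$ in
\cite[Corollary~7.2]{CN}.

\end{document}
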